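\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\oM}{\overline M}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gmlog}{\mathbb G_{m,\log}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cHom}{\operatorname{\mathcal H\mathit{om}}}
\newcommand{\cMor}{\operatorname{\mathcal M\mathit{or}}}

\begin{document}
\title{The first logarithmic flat cohomology.\\
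--- A proof by Hensel's lemma.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kato's formula for the first direct image, from the log flat site to the classical flat site, of a commutative group scheme which is finite flat or smooth affine. It consists of two applications of an equivariant Hensel lemma and needs no Noetherian hypothesis.
\end{abstract}

{\bf Contents}

\medskip

\S\ref{sec:cov}. Standard coverings.

\S\ref{sec:hensel}. Hensel's lemma.

\S\ref{sec:main}. The first direct image.

\S\ref{sec:nonab}. Non-commutative groups.

\section*{Introduction.}

The central theorem of Kato's paper \cite{K2} is its Theorem 4.1, the formula
$$R^1\ep_*G\cong\varinjlim_n\cHom(\mu_n,G)\otimes(\Gmlog/\Gm).$$
The results of that paper on Hilbert 90, on locally free modules and on torsors come from this formula or from its proof. We reprove it as Theorem \ref{thm:main}, over an arbitrary fs log scheme.

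Kato reduces the formula to a \v Cech computation over a strict local ring, which he carries out in three stages (see also Nizio\l\ \cite{Ni}). Artinian rings are treated by filtrations and the vanishing theorem for the cohomology of diagonalizable groups. Complete rings are treated by inverse limits and a rigidity theorem of \cite{SGA3}. The general case is obtained by fpqc descent from the completion. Zhao \cite{Z}, who also treats non-affine $G$, replaces the passage through complete rings by Hensel's lemma. For this he represents \v Cech cochains by algebraic spaces and deduces the smoothness of the coboundary from the vanishing theorem. The Artinian stage and the rigidity of homomorphisms are still needed there.

We keep Kato's reductions (\S\ref{sec:cov}, \ref{para:map}, \ref{para:finite}) and include their proofs. The three stages, the vanishing theorem and the rigidity theorem are all replaced by Lemma \ref{lem:hensel}, which is proved by choosing homogeneous coordinates. Applied to a twist of $G$, it shows that the class of a cocycle is determined at the closed point. Applied to a scheme of pointed maps, it lifts homomorphisms. Thus the whole computation is \S\ref{sec:hensel}. Since commutativity plays no part in it, the classification of $GL_r$-torsors (\cite{K2} Theorem 6.2) comes out as well.

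Lemma \ref{lem:hensel} is not new as a statement. Much more general lifting theorems are due to Alper, Hall and Rydh \cite{AHR}, and Wedhorn \cite{W} applied them to $G$-bundles on quotient stacks. The use of equivariant coordinates is familiar from Luna \cite{L}; see also Hoyois \cite{Ho} \S2.6. The lifting of homomorphisms is a theorem of Grothendieck (\cite{SGA3} XI), and we claim no originality for regarding homomorphisms as fixed points; compare Brion \cite{Br} and Romagny \cite{R}. None of these results is assumed below. Our contribution is to reduce Kato's computation to this one elementary lemma.

\section{Standard coverings.}\label{sec:cov}

Here we fix notation and show that torsors become trivial after extracting roots of a chart. This material is due to Kato (\cite{K2} \S\S2--4).

\begin{para}\label{para:conv}
{\it Conventions}.
Log schemes are fs, and fiber products are taken among fs log schemes. Put $\oM_T=M_T/\cO_T^\times$. Its stalks are sharp fs monoids, so their groups are free of finite rank, and roots in them are unique.

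A morphism $U\to T$ is of Kummer type if each induced map $R\to Q$ of stalks of $\oM$ is injective and every element of $Q$ has a positive power in $R$. It is log flat if, fppf locally on $U$ and $T$, it has a chart $P\to Q$ with $P^{\gp}\to Q^{\gp}$ injective and $U\to T\otimes_{\Z[P]}\Z[Q]$ flat. The site $X^{\log}_{\fl}$ of \cite{K2} 2.3 consists of the fs log schemes over $X$; its coverings are the surjective families of log flat morphisms of Kummer type, locally of finite presentation. The strict fppf coverings, which we call classical, define the site $X^{\cl}_{\fl}$. A scheme over $X$ is given the inverse image log structure. The notation $H^1(T,G)$ always refers to the log flat topology.

We use the following elementary facts.

(a) Every geometric point $\bar t$ of $T$ has an \'etale neighbourhood with a chart $P$ which is {\it neat} at $\bar t$, that is, $P\cong\oM_{T,\bar t}$ (\cite{Og} II 2.3.7).

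(b) Log flatness and local finite presentation are preserved by base change.

(c) A stalk of $\oM$ on a fiber product is the pushout of the three corresponding stalks in the category of sharp fs monoids (\cite{Na} 2.1.1). A morphism which is bijective on all stalks of $\oM$ is strict.

(d) A strict log flat morphism is flat. Indeed, in a chart $P\to Q$ as above, invert the elements which are units at a given point. Then $P/P^\times\cong Q/Q^\times$, and $\Z[Q]=\Z[P]\otimes_{\Z[P^\times]}\Z[Q^\times]$ is free over $\Z[P]$.
\end{para}

\begin{para}\label{para:Tn}
{\it Roots of a chart}.
Let $P\to M_T$ be a chart with $P$ sharp and fs. For $n\ge1$ put
$$T_n=T\otimes_{\Z[P]}\Z[P^{1/n}],\qquad
\Gamma_n=(P^{1/n})^{\gp}/P^{\gp},\qquad H_n=\Spec\Z[\Gamma_n],$$
where $T_n$ has the chart $P^{1/n}$. The morphism $T_n\to T$ is finite and surjective, and on stalks of $\oM$ it has the form $R\to R^{1/n}$. It is a log flat covering, which we call {\it standard}.

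A $T$-morphism $U\to T_n$ is an extension of $P\to\Gamma(U,M_U)$ to $P^{1/n}$. Two extensions agree in $\oM_U$, so they differ by a unique homomorphism $\Gamma_n\to\Gamma(U,\cO_U^\times)$. Hence
$$H_n\times T_n\cong T_n\times_TT_n,\qquad (h,s)\mapsto(hs,s).$$
The action of $H_n$ is given by the $\Gamma_n$-grading of $\cO_{T_n}$. The part of degree zero is $\cO_T$, because $P^{1/n}\cap P^{\gp}=P$.

Suppose that $P$ is neat at a geometric point over $t\in T$. Every element of $P^{1/n}\smallsetminus\{1\}$ is then nilpotent on the fiber of $T_n$ over $t$. So this fiber has a single point, with residue field $k(t)$, and $\Spec k(t)\to T_n$ is fixed by $H_n$ as a morphism of schemes. In particular, if $T$ is strict local with closed point $t$, then $T_n$ is strict local.
\end{para}

\begin{lem}\label{lem:refine}
Let $P\to M_T$ be a chart which is neat at a geometric point over $t$. Let $U\to T$ be log flat, of Kummer type and locally of finite presentation, with $t$ in its image. After shrinking $T$ around $t$, there are $n\ge1$ and a classical covering $V\to T_n$ such that $V\to T$ factors through $U$.
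\end{lem}

\begin{proof}
Choose $\bar u\colon\Spec K\to U$ over $t$, with $K$ algebraically closed. Replacing $U$ by an \'etale neighbourhood of $\bar u$, we find $n$ and finitely many sections generating the stalks of $\oM_U$ whose $n$-th powers come from $P$. Put $V=U\times_TT_n$.

Below any geometric point of $V$, the stalks of $\oM$ on $T$, $U$, $T_n$ satisfy $R\subset Q\subset R^{1/n}$. By uniqueness of roots, the pushout of $Q\leftarrow R\to R^{1/n}$ in sharp fs monoids is $R^{1/n}$. By \ref{para:conv} (b)--(d), $V\to T_n$ is strict, flat and locally of finite presentation. In particular its image is open.

The inverse image of $M_U$ by $\bar u$ has the form $K^\times\times Q$. As $K^\times$ is divisible, $P\to K^\times\times Q$ extends to $P^{1/n}\to K^\times\times Q^{1/n}$. Thus the log point $(\Spec K,K^\times\times Q^{1/n})$ maps to $V$, and the image of $V$ contains the unique point of $T_n$ over $t$. Since $T_n\to T$ is closed, shrinking $T$ makes $V\to T_n$ surjective.
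\end{proof}

\begin{para}\label{para:sheaf}
A scheme $G$ affine over $X$ defines a sheaf on $X^{\log}_{\fl}$. Indeed, the sheaf axiom holds for classical coverings by fppf descent, and for standard coverings because $\cO_T$ is the degree zero part of $\cO_{T_n}$. By \ref{para:conv} (a) and \ref{lem:refine}, every covering is refined by a composite of a classical covering, standard coverings, and classical coverings. Hence $G$ injects into its associated sheaf. A section of the latter belongs to $G$ on such a composite, and we descend it through the three steps.
\end{para}

\begin{lem}\label{lem:kill}
Let $G$ be a smooth affine group scheme over $X$, let $T$ be an fs log scheme over $X$, and let $\alpha\in H^1(T,G)$.

$(1)$ If $\alpha$ is trivial on a classical covering, it is trivial on some strict smooth surjective affine $E\to T$, and hence \'etale locally.

$(2)$ If $T$ has a chart which is neat at $\bar t$, then $\alpha$ is trivial on $U_n$ for some $n$ and some \'etale neighbourhood $U$ of $\bar t$.
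\end{lem}

\begin{proof}
In (1), $\alpha$ is given by a cocycle on the classical covering. Take for $E$ the classical $G$-torsor obtained from this cocycle by descent of affine schemes.

In (2), by \ref{lem:refine} and (1), we may suppose that $\alpha$ is trivial on a smooth surjective affine $E\to T_n$. Let $S$ be the strict localization of $T$ at $\bar t$. Since $S_n$ is strict local, $E$ has a section over $S_n=\varprojlim_UU_n$. By finite presentation it has a section over some $U_n$.
\end{proof}

\section{Hensel's lemma.}\label{sec:hensel}

No log structures appear in this section.

\begin{para}\label{para:cocycle}
Let $A$ be a Henselian local ring with residue field $k$, and let $G$ be a smooth affine group scheme over $A$, not necessarily commutative. Let $H=\Spec\Z[\Gamma]$ for a finite abelian group $\Gamma$. Let $B$ be a finite local $A$-algebra with residue field $k$, and suppose that $H$ acts on $S=\Spec B$ over $A$, fixing the closed point $s_0\colon\Spec k\to S$.

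A {\it cocycle} is an $A$-morphism $c\colon H\times S\to G$ such that
$$c(hh',s)=c(h,h's)\,c(h',s).$$
Two cocycles $c,c'$ are {\it equivalent} if $c'(h,s)=g(hs)\,c(h,s)\,g(s)^{-1}$ for some $g\in G(S)$. (Points are taken with values in arbitrary $A$-schemes.) Let $H^1(H,S;G)$ be the set of equivalence classes. A homomorphism $H_A\to G$ is a cocycle independent of $s$, and the restriction of a cocycle to $s_0$ is a homomorphism $H_k\to G_k$.
\end{para}

\begin{prop}\label{prop:key}
Both maps
$$\Hom(H_A,G)/G(A)\overset i\longrightarrow H^1(H,S;G)
\overset r\longrightarrow\Hom(H_k,G_k)/G(k)$$
are bijective, the quotients being taken for conjugation.
\end{prop}

We deduce this from the following lemma.

\begin{lem}\label{lem:hensel}
Let $Y\to S$ be a smooth affine $H$-equivariant morphism, and let $y\in Y(k)$ be an $H$-fixed point over $s_0$. Then there is an $H$-equivariant section $S\to Y$ through $y$.
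\end{lem}

\begin{proof}
The ring of $Y$ is $\Gamma$-graded, and the ideal of $y$ is homogeneous. So we can choose homogeneous elements $t_1,\dots,t_d$ of this ideal which give a basis of the cotangent space of the closed fiber at $y$. The closed subscheme $Z=\{t_1=\dots=t_d=0\}$ is $H$-stable, and it is \'etale over $S$ at $y$ by the Jacobian criterion. As $B$ is Henselian, there is a section $\sigma\colon S\to Z$ through $y$.

The two $S$-morphisms $H\times S\to Z$ given by $\sigma(s)$ and $h^{-1}\sigma(hs)$ both restrict to the constant morphism $y$ on $H\times s_0$. Since the diagonal of an \'etale morphism is open, they coincide on an open neighbourhood of $H\times s_0$. As $H$ is finite and $S$ is local, this neighbourhood is all of $H\times S$.
\end{proof}

\begin{para}\label{para:inj}
{\it The map $r$ is injective}.
Suppose that cocycles $c,c'$ have conjugate restrictions to $s_0$. The map $G(A)\to G(k)$ is surjective by smoothness, so we may suppose that the restrictions are equal. Let $H$ act on $Y=S\times_AG$ by
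$$h\cdot(s,g)=\bigl(hs,\;c'(h,s)\,g\,c(h,s)^{-1}\bigr).$$
This is an action by the cocycle identities, and it fixes $(s_0,1)$. Lemma \ref{lem:hensel} gives an equivariant section $s\mapsto(s,g(s))$. Its equivariance reads $g(hs)=c'(h,s)\,g(s)\,c(h,s)^{-1}$, so $c$ and $c'$ are equivalent.
\end{para}

\begin{para}
{\it The map $r\circ i$ is bijective}.
Injectivity is \ref{para:inj} for $B=A$. For surjectivity, recall that the Weil restriction of a smooth affine scheme along a finite locally free morphism is smooth and affine (\cite{BLR} 7.6). So the scheme $\cMor(H_A,G)$ of all morphisms $f\colon H_A\to G$ is smooth and affine over $A$. The same holds for its closed subscheme $Y=\{f\;;\;f(1)=1\}$, which is a retract by $f\mapsto f\cdot f(1)^{-1}$. Let $H$ act on $Y$ by
$$(h\cdot f)(x)=f(xh)\,f(h)^{-1}.$$
The fixed points, over any base, are exactly the homomorphisms. By \ref{lem:hensel} for $B=A$, every homomorphism $H_k\to G_k$ lifts to $A$.

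Since $r$ is injective and $r\circ i$ is bijective, Proposition \ref{prop:key} follows.\qed
\end{para}

\section{The first direct image.}\label{sec:main}

We now come to Kato's theorem. Put $\Gmlog(T)=\Gamma(T,M_T^{\gp})$, and let $\ep\colon X^{\log}_{\fl}\to X^{\cl}_{\fl}$ be the change of topology.

\begin{thm}\label{thm:main}
Let $X$ be any fs log scheme. Suppose that $G$ is a commutative group scheme over the scheme $X$ which is {\rm (i)} finite locally free, or {\rm (ii)} smooth and affine. Then the canonical map
$$\theta_G\colon\varinjlim_n\cHom(\mu_n,G)\otimes_{\Z}(\Gmlog/\Gm)\longrightarrow R^1\ep_*G$$
defined in $\ref{para:map}$ is an isomorphism. The left side is formed in sheaves on $X^{\cl}_{\fl}$, and its transition maps come from the $m$-th power maps $\mu_{mn}\to\mu_n$.
\end{thm}

For locally Noetherian $X$, condition (i) means finite flat, and this is \cite{K2} Theorem 4.1.

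\begin{para}\label{para:map}
{\it The map $\theta_G$}.
The kernel of $n$ on $\Gmlog$ is $\mu_n$, because $\oM^{\gp}$ has no torsion. \'Etale locally, a section of $\Gmlog$ is the product of a unit and an element of $P^{\gp}$, for a sharp chart $P$. The first factor has an $n$-th root on a classical covering, and the second has one on a standard covering. So $0\to\mu_n\to\Gmlog\overset n\to\Gmlog\to0$ gives an exact sequence of associated sheaves on $X^{\log}_{\fl}$. (We do not need to know that $\Gmlog$ is already a sheaf.) We obtain connecting maps
$$\delta_n\colon\Gamma(T,M_T^{\gp})\to H^1(T,\mu_n),$$
compatible with $\mu_{mn}\to\mu_n$; the class $\delta_n(a)$ is that of the torsor of $n$-th roots of $a$. If $a$ is a unit, it is trivial on a classical covering. Therefore $\varphi\otimes a\mapsto\varphi_*\delta_n(a)$ defines a map $\theta_G$, which is functorial in $G$.
\end{para}

\begin{para}\label{para:finite}
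{\it Reduction of {\rm (i)} to {\rm (ii)}}.
Let $G$ be finite locally free, with Cartier dual $G^*$. We use the standard resolution $0\to G\to L\to L'\to0$, which is exact on $X^{\cl}_{\fl}$ and in which $L=\cMor(G^*,\Gm)$ and $L'=L/G$ are smooth affine group schemes (\cite{Be} 2.2.1). It stays exact on $X^{\log}_{\fl}$, and $\ep_*L\to\ep_*L'$ is surjective. Hence $R^1\ep_*G$ is the kernel of $R^1\ep_*L\to R^1\ep_*L'$. The source of $\theta_G$ is also left exact in $G$, since $\Gmlog/\Gm$ is torsion free. So $\theta_G$ is an isomorphism if $\theta_L$ and $\theta_{L'}$ are.
\end{para}

\begin{para}\label{para:proof}
{\it Proof in case {\rm (ii)}}.
We show that the formula already holds for the classical \'etale topology. Let $\cF$ be the source of $\theta_G$ formed in that topology, and let $\cH$ be the \'etale sheaf associated to $T\mapsto H^1(T,G)$. By \ref{lem:kill} (1), the rule in \ref{para:map} defines a map $\cF\to\cH$, and $\theta_G$ is its sheafification on $X^{\cl}_{\fl}$. It suffices to show that $\cF_{\bar t}\to\cH_{\bar t}$ is bijective for every fs log scheme $T$ over $X$ and every geometric point $\bar t$ of $T$.

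Take a chart $P$ which is neat at $\bar t$, and let $S=\Spec A$ be the strict localization. For $a\in P^{\gp}$, let $\chi_a\colon H_n\to\mu_n$ be the character defined by the class of $a^{1/n}$ in $\Gamma_n$. A basis of $P^{\gp}$ identifies $H_n$ with a product of copies of $\mu_n$. So, by finite presentation and by $\varphi\otimes a\mapsto\varphi\circ\chi_a$,
$$\cF_{\bar t}=\varinjlim_n\Hom_A(\mu_n,G)\otimes P^{\gp}
=\varinjlim_n\Hom_A(H_n,G).$$

For an affine \'etale neighbourhood $U$ of $\bar t$, the classes in $H^1(U,G)$ which are trivial on $U_n$ form the \v Cech group $\check H^1(U_n/U,G)$. By \ref{para:Tn}, this is the group of cocycles $H_n\times U_n\to G$ modulo equivalence, with the formulas of \ref{para:cocycle}. As $G$ is of finite presentation, the limit over $U$ gives injections
$$H^1(H_n,S_n;G)\hookrightarrow\cH_{\bar t}.$$
Their images exhaust $\cH_{\bar t}$ by \ref{lem:kill} (2).

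The torsor $\delta_n(a)$ has the section $a^{1/n}$ over $U_n$, and $a^{1/n}(hs)=\chi_a(h)\,a^{1/n}(s)$. Hence $\varphi_*\delta_n(a)$ is represented by the cocycle $\varphi\circ\chi_a$. Thus $\cF_{\bar t}\to\cH_{\bar t}$ is the limit of the maps
$$i\colon\Hom_A(H_n,G)\to H^1(H_n,S_n;G).$$
By the end of \ref{para:Tn}, $S_n$ satisfies the hypotheses of \ref{para:cocycle}. Conjugation is trivial as $G$ is commutative, so these maps are bijective by \ref{prop:key}. Theorem \ref{thm:main} is proved.\qed
\end{para}

\section{Non-commutative groups.}\label{sec:nonab}

\begin{cor}
Let $X$ be an fs log scheme which is strict local as a scheme, with closed point $x$ and residue field $k$, and let $P=\oM_{X,x}$. For every smooth affine group scheme $G$ over $X$,
$$H^1(X,G)\cong\varinjlim_n\Hom(H_{n,k},G_k)/G(k).$$
In particular, $H^1(X,GL_r)$ is the set of unordered $r$-tuples of elements of $P^{\gp}\otimes\Q/\Z$.
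\end{cor}

\begin{proof}
Lift $P$ to a chart. Every \'etale neighbourhood of $x$ has a section, so by \ref{lem:kill} (2) the set $H^1(X,G)$ is the union of its subsets $\check H^1(X_n/X,G)=H^1(H_n,X_n;G)$. The morphism $X_{mn}\to X_n$ is equivariant for $H_{mn}\to H_n$, so the first assertion follows from \ref{prop:key}. A representation of $H_{n,k}$ of dimension $r$ is a sum of $r$ characters, unique up to order, and $\varinjlim_n\Gamma_n=P^{\gp}\otimes\Q/\Z$. This gives the second assertion.
\end{proof}

For Noetherian $X$, the second assertion is \cite{K2} Theorem 6.2, proved in detail in \cite{Ni} Theorem 3.22.

\end{document}
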